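\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
\newcommand{\nbd}{\nobreakdash}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\inv}[1]{#1^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cardop}[1]{$#1^{\mathrm{op}}$\nbd-like}
\newcommand{\omegaop}{\cardop{\omega}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}

\begin{document}

\title{Noetherian types of dyadic compacta via finite supports}
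\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Milovich proved that a dyadic compactum has countable Noetherian $\pi$\nbd-type and countable compact Noetherian type, and that a homogeneous one has a base in which each element has only finitely many supersets. We give a short, self-contained proof that uses no elementary submodels and no metrizable quotients. It consists of counting coordinates in the supports of clopen subsets of a Cantor cube. The same count gives countable Noetherian type for every homogeneous compactum that is a continuous image of a product of compacta whose weights have a common bound below its own weight.
\end{abstract}

\maketitle

\section{Introduction}

Van Douwen asked whether the cellularity of a homogeneous compactum can be larger than the continuum. In studying this question, Milovich~\cite{milovich} found bounds on several order-theoretic cardinal functions of the homogeneous compacta then known. The hardest case was that of the \emph{dyadic} compacta, the Hausdorff continuous images of Cantor cubes $2^I$. We give an elementary treatment of that case. (Our compacta are nonempty and Hausdorff, and $w(X)$ is the weight of $X$. For other terminology, see Engelking~\cite{engelking} and Kunen~\cite{kunen}. Results of \cite{milovich} are numbered as in the arXiv version of May 2007.)

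\begin{definition}
A family $\mcU$ of sets is \emph{\cardop{\kappa}} if each of its members has fewer than $\kappa$ supersets in $\mcU$. A subfamily $\mcV$ of $\mcU$ is \emph{dense} if each member of $\mcU$ contains a member of $\mcV$.
\end{definition}

\begin{definition}
The \emph{Noetherian type} $Nt(X)$ of a space $X$ is the smallest infinite $\kappa$ for which some base of $X$ is \cardop{\kappa}. Using $\pi$\nbd-bases instead gives the \emph{Noetherian $\pi$\nbd-type} $\pi Nt(X)$. The \emph{compact Noetherian type} $\chi_K Nt(X)$ is the smallest infinite $\kappa$ for which every compact subset of $X$ has a \cardop{\kappa} neighborhood base.
\end{definition}

The first two functions are due to Peregudov~\cite{peregudov} and the third to Milovich; see Kojman, Milovich, and Spadaro~\cite{kms} for their history. Our subject is the following theorem.

\begin{theorem}[{Milovich~\cite[Theorem 1.5]{milovich}}]\label{THMmain}
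Every dyadic compactum $X$ satisfies $\pi Nt(X)=\chi_K Nt(X)=\omega$. Every homogeneous dyadic compactum $X$ also satisfies $Nt(X)=\omega$.
\end{theorem}

In \cite{milovich}, the bound on $\pi Nt$ is obtained by induction on the size of a free boolean algebra, using chains of elementary submodels. The bound on $Nt$ takes much more. It combines special bases of metric compacta, the quotients of Bandlow~\cite{bandlow}, and an extension of a method of Jackson and Mauldin~\cite{jackson} for writing the union of a long sequence of countable submodels as a finite union of submodels. It also quotes the theorem of Efimov~\cite{efimov} and Gerlits~\cite{gerlits} that weight and $\pi$\nbd-character agree for dyadic compacta. The submodel approach is carried further in \cite{milovichfn}.

We need none of these tools. For the first half of Theorem~\ref{THMmain}, we select clopen sets whose supports are minimal. For the second half, we build a base finitely many sets at a time, in such a way that a fixed nonempty open set must use up a new coordinate of a fixed finite set at each stage at which it acquires a superset. This count also proves the Efimov--Gerlits theorem. Beyond basic facts about compactness, we quote only the $\Delta$\nbd-system lemma and the fact that a continuous surjection between compacta does not increase weight.

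Several ingredients are old. Lemma~\ref{LEMinterp} is the interpolation property behind the Freese--Nation property of free boolean algebras (see \cite{fks} and \cite[Section 2]{milovichfn}); Lemma 3.1 of \cite{milovich} is a version of it for submodels. Minimal supports are applied to neighborhood bases in \cite[Theorem 2.2]{milovich}, which already leads to a short proof of the bound on $\chi_K Nt$. Using $\pi$\nbd-character to find finite covers whose members contain no open set from earlier stages is an idea from \cite[Lemma 3.19]{milovich}. Our contribution is the proof of Theorem~\ref{THMdense} and, chiefly, Lemma~\ref{LEMcount}, which makes the submodels unnecessary.

Section~\ref{SECsupports} contains the lemmas on supports. In Section~\ref{SECdyadic}, we prove Theorem~\ref{THMmain} in the stronger form, also found in \cite{milovich}, in which the required families are extracted from arbitrary given ones. In Section~\ref{SECproducts}, we allow factors other than $2$ and obtain the following.

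\begin{theorem}\label{THMproducts}
Let $X$ be a homogeneous compactum that is a continuous image of a product $\prod_{i\in I}X_i$ of compacta. Suppose some regular uncountable $\nu$ satisfies $w(X_i)<\nu\leq w(X)$ for all $i\in I$. Then each base of $X$ has a subfamily that is an \omegaop\ base.
\end{theorem}

Under these hypotheses, \cite[Theorem 3.29]{milovich} has $\sup_{i\in I}w(X_i)$ in place of $\omega$. For related results on wider classes of compacta, see \cite[Section 4]{milovichfn}.

\section{Supports of clopen sets}\label{SECsupports}

In this section and the next, $Z=2^I$ and $h\colon Z\to X$ is a continuous surjection onto a compactum. The letters $C$, $D$, and $E$ always denote clopen subsets of $Z$.

\begin{definition}
Given $A\subseteq I$, we say that $C$ \emph{depends on} $A$ if every point of $Z$ that agrees on $A$ with a point of $C$ is itself in $C$.
\end{definition}

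\begin{lemma}\label{LEMinterp}
Suppose $C\subseteq D$, where $C$ depends on $A$ and $D$ depends on $B$. Then $C\subseteq E\subseteq D$ for some $E$ that depends on $A\cap B$.
\end{lemma}
\begin{proof}
Let $E$ be the set of points that agree on $A\cap B$ with a point of $C$. This set contains $C$, depends on $A\cap B$, and is clopen because projections of $Z$ are open and closed maps. Suppose $x\in E$ agrees on $A\cap B$ with $y\in C$. Let $z$ agree with $y$ on $A$ and with $x$ elsewhere. Then $z\in C\subseteq D$, and $z$ agrees with $x$ on $B$; hence, $x\in D$.
\end{proof}

By compactness, each $C$ depends on some finite set. By the case $C=D$ of the lemma, there is a least set on which $C$ depends; this is the \emph{support} of $C$, written $\supp C$. Only finitely many clopen sets depend on a finite set $A$, and only $\card{A}$ depend on an infinite set $A$.

\begin{lemma}\label{LEMbetween}
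If $U,V\subseteq X$ and $\closure{V}\subseteq\interior U$, then $\inv{h}V\subseteq C\subseteq\inv{h}U$ for some $C$.
\end{lemma}
\begin{proof}
Cover the compact set $\inv{h}\closure{V}$ by finitely many clopen subsets of the open set $\inv{h}\interior U$, and take their union.
\end{proof}

\begin{definition}
A clopen subset of $Z$ is \emph{large} if it contains $\inv{h}V$ for some nonempty open $V\subseteq X$.
\end{definition}

The next lemma is the key to the second half of Theorem~\ref{THMmain}.

\begin{lemma}\label{LEMcount}
Let $\la\mcC_\alpha\ra_{\alpha<\eta}$ be a sequence of families of clopen subsets of $Z$. For $\alpha\leq\eta$, set
\begin{equation}\label{EQa}
A_\alpha=\bigcup\{\supp D: D\in\mcC_\beta\text{ for some }\beta<\alpha\}.
\end{equation}
Suppose that, for each $\alpha<\eta$, no member of $\mcC_\alpha$ contains a large set that depends on $A_\alpha$. Then, for each nonempty open $U\subseteq X$, there are only finitely many $\alpha$ such that $\inv{h}U$ is contained in a member of $\mcC_\alpha$.
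\end{lemma}
\begin{proof}
By regularity of $X$ and Lemma~\ref{LEMbetween}, we may fix a large $C\subseteq\inv{h}U$. Suppose $\inv{h}U\subseteq D\in\mcC_\alpha$. By Lemma~\ref{LEMinterp}, $C\subseteq E\subseteq D$ for some $E$ that depends on $\supp C\cap\supp D$. Since $E$ is large, it does not depend on $A_\alpha$; hence, $\supp C\cap\supp D\not\subseteq A_\alpha$. Thus, $\supp C$ meets $A_{\alpha+1}\setminus A_\alpha$. These differences are pairwise disjoint, so there are at most $\card{\supp C}$ such $\alpha$.
\end{proof}

\section{Dyadic compacta}\label{SECdyadic}

We begin with the first half of Theorem~\ref{THMmain}, for which Lemmas~\ref{LEMinterp} and~\ref{LEMbetween} suffice. The following statement is \cite[Theorem 3.4]{milovich}.

\begin{theorem}\label{THMdense}
Let $\mcU$ be a family of subsets of $X$ such that the interior of each member contains the closure of some member. Then $\mcU$ has an \omegaop\ dense subfamily.
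\end{theorem}
\begin{proof}
Let $\mcQ$ be the family of clopen sets that contain $\inv{h}V$ for some $V\in\mcU$. Call $D\in\mcQ$ \emph{reduced} if no $E\in\mcQ$ satisfies both $E\subseteq D$ and $\supp E\subsetneq\supp D$. For each reduced $D$, choose $V_D\in\mcU$ with $\inv{h}V_D\subseteq D$. Let $\mcV$ be the family of all these $V_D$.

Fix $U\in\mcU$. By Lemma~\ref{LEMbetween}, some member of $\mcQ$ is contained in $\inv{h}U$. Let $C$ be such a member whose support has least size. Then $C$ is reduced, and $V_C\subseteq U$ because $h$ is onto. Thus, $\mcV$ is dense.

Now suppose $D$ is reduced and $U\subseteq V_D$. Then $C\subseteq D$, so Lemma~\ref{LEMinterp} gives $E$ with $C\subseteq E\subseteq D$ and $\supp E\subseteq\supp C\cap\supp D$. Since $E\in\mcQ$ and $D$ is reduced, $\supp D=\supp E\subseteq\supp C$. This leaves finitely many possibilities for $D$. Thus, $\mcV$ is \omegaop.
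\end{proof}

\begin{corollary}\label{CORfirst}
Each $\pi$\nbd-base of $X$ has a subfamily that is an \omegaop\ $\pi$\nbd-base. The same holds for the neighborhood bases of any compact subset of $X$. In particular, $\pi Nt(X)=\chi_K Nt(X)=\omega$.
\end{corollary}
\begin{proof}
Since $X$ is normal, both kinds of family satisfy the hypothesis of Theorem~\ref{THMdense}. Both properties pass to dense subfamilies.
\end{proof}

\begin{remark}
Taking $h$ to be the identity in Theorem~\ref{THMdense} shows that every subset of a free boolean algebra has an \omegaop\ dense subset, which is \cite[Theorem 3.2]{milovich}.
\end{remark}

We turn to bases. Recall that a \emph{local $\pi$\nbd-base} at $p$ is a family of nonempty open sets such that each neighborhood of $p$ contains one of them.

\begin{theorem}\label{THMbase}
Suppose $\kappa=w(X)$ is infinite and no point of $X$ has a local $\pi$\nbd-base of size less than $\kappa$. Then each base $\mcA$ of $X$ has a subfamily that is an \omegaop\ base.
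\end{theorem}
\begin{proof}
Fix a base of size $\kappa$, and let $\la V_\alpha,W_\alpha\ra$, for $\alpha<\kappa$, list all pairs of its members such that $\closure{V}_\alpha\subseteq W_\alpha$. We recursively choose finite families $\mcB_\alpha\subseteq\mcA$ and finite families $\mcC_\alpha$ of clopen subsets of $Z$.

At stage $\alpha<\kappa$, define $A_\alpha$ by \eqref{EQa}. Then $\card{A_\alpha}<\kappa$, so fewer than $\kappa$ large sets depend on $A_\alpha$. For each such set $E$, choose a nonempty open $O_E\subseteq X$ with $\inv{h}O_E\subseteq E$. Let $p\in\closure{V}_\alpha$. The sets $O_E$ do not form a local $\pi$\nbd-base at $p$, so $p$ has an open neighborhood $N_p\subseteq W_\alpha$ that contains none of them. By regularity and Lemma~\ref{LEMbetween}, choose $U_p\in\mcA$ and $C_p$ such that
\begin{equation*}
p\in U_p\subseteq N_p\quad\text{and}\quad\inv{h}U_p\subseteq C_p\subseteq\inv{h}N_p.
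\end{equation*}
Then $C_p$ contains no large $E$ that depends on $A_\alpha$, since $E\subseteq C_p$ would give $O_E\subseteq N_p$. Choose a finite $\sigma\subseteq\closure{V}_\alpha$ such that $\mcB_\alpha=\{U_p:p\in\sigma\}$ covers $\closure{V}_\alpha$, and set $\mcC_\alpha=\{C_p:p\in\sigma\}$.

Set $\mcB=\bigcup_{\alpha<\kappa}\mcB_\alpha$. Since $V_\alpha\subseteq\bigcup\mcB_\alpha\subseteq W_\alpha$ for all $\alpha$, the family $\mcB$ is a base. By Lemma~\ref{LEMcount}, a nonempty open set has a superset in $\mcB_\alpha$ for only finitely many $\alpha$. Each $\mcB_\alpha$ is a finite family of nonempty sets; hence, $\mcB$ is \omegaop.
\end{proof}

To verify the hypothesis of Theorem~\ref{THMbase} for homogeneous $X$, we need the theorem of Efimov and Gerlits. It follows from a second application of Lemma~\ref{LEMcount}.

\begin{lemma}\label{LEMpichar}
If $\lambda\leq w(X)$ is regular and uncountable, then some point of $X$ has no local $\pi$\nbd-base of size less than $\lambda$.
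\end{lemma}
\begin{proof}
Fix $z\in Z$. We recursively choose nonempty open sets $U_\alpha\subseteq X$ and families $\mcC_\alpha=\{C_\alpha\}$ for $\alpha<\lambda$. At stage $\alpha$, define $A_\alpha$ by \eqref{EQa}, and let $Y_\alpha$ be the set of points of $Z$ that agree with $z$ outside $A_\alpha$. Then $Y_\alpha$ is a compactum of weight less than $\lambda$; hence, so is $h[Y_\alpha]$ (see \cite[3.1.22]{engelking}). Therefore, the open set $X\setminus h[Y_\alpha]$ is nonempty. By regularity and Lemma~\ref{LEMbetween}, choose $U_\alpha$ and $C_\alpha$ such that
\begin{equation*}
\inv{h}U_\alpha\subseteq C_\alpha\subseteq Z\setminus Y_\alpha.
\end{equation*}
Every nonempty clopen set that depends on $A_\alpha$ meets $Y_\alpha$, so Lemma~\ref{LEMcount} applies. Thus, each nonempty open set is contained in $U_\alpha$ for only finitely many $\alpha$. It therefore suffices to find a point that lies in $U_\alpha$ for $\lambda$\nbd-many $\alpha$, since any local $\pi$\nbd-base at that point has a member inside each of those $U_\alpha$.

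For this we use Shanin's classical argument. Choose nonempty clopen sets $D_\alpha\subseteq\inv{h}U_\alpha$. By the $\Delta$\nbd-system lemma (see \cite[II.1.6]{kunen}), there are $J\in[\lambda]^\lambda$ and a finite $R\subseteq I$ such that $\supp D_\alpha\cap\supp D_\beta=R$ for all distinct $\alpha,\beta\in J$. Shrinking $J$, we may assume that the $D_\alpha$ with $\alpha\in J$ all have the same projection to the coordinates in $R$. Their supports are pairwise disjoint outside $R$, so any point of this projection extends to some $x\in\bigcap_{\alpha\in J}D_\alpha$. Then $h(x)\in\bigcap_{\alpha\in J}U_\alpha$.
\end{proof}

Together with Corollary~\ref{CORfirst}, the following completes the proof of Theorem~\ref{THMmain}.

\begin{corollary}\label{CORsecond}
If $X$ is homogeneous, then each base of $X$ has a subfamily that is an \omegaop\ base. In particular, $Nt(X)=\omega$.
\end{corollary}
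\begin{proof}
We may assume $X$ is infinite. Then $X$ has a nonisolated point, and such a point has no finite local $\pi$\nbd-base. If $\omega\leq\mu<w(X)$, then Lemma~\ref{LEMpichar} with $\lambda=\mu^+$ gives a point with no local $\pi$\nbd-base of size at most $\mu$. By homogeneity, these conclusions hold at every point. Hence, Theorem~\ref{THMbase} applies.
\end{proof}

\section{Products of compacta with bounded weight}\label{SECproducts}

Now suppose the compactum $X$ is a continuous image of a product $\prod_{i\in I}X_i$ of compacta. Set $\mu_i=\max\{\omega,w(X_i)\}$. Each $X_i$ is a continuous image of a closed subspace $Z_i$ of $2^{\mu_i}$ (see \cite[3.2.2]{engelking}), so there is a continuous surjection $h$ from $Z=\prod_{i\in I}Z_i$ to $X$. The definitions and the three lemmas of Section~\ref{SECsupports} apply unchanged, since they use only that $Z$ is a product of zero-dimensional compacta. What changes is the number of clopen sets that depend on a set $A\subseteq I$. This number and the weight of $\prod_{i\in A}Z_i$ are both at most
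\begin{equation*}
\mu_A=\omega+\sum_{i\in A}\mu_i.
\end{equation*}

\begin{proof}[Proof of Theorem~\ref{THMproducts}]
If $\card{A}<\nu$, then $\mu_A<\nu$ by regularity of $\nu$; otherwise, $\mu_A=\card{A}$. Hence, for every cardinal $\lambda\geq\nu$,
\begin{equation}\label{EQsmall}
\card{A}<\lambda\quad\text{implies}\quad\mu_A<\lambda.
\end{equation}
The size of the factors enters the proof of Theorem~\ref{THMbase} only in counting the large sets that depend on $A_\alpha$. It enters the proof of Lemma~\ref{LEMpichar} only in bounding the weight of $Y_\alpha$ and in shrinking $J$, where we need fewer than $\lambda$ possible projections to $R$. By \eqref{EQsmall}, Theorem~\ref{THMbase} therefore holds for $X$, and so does Lemma~\ref{LEMpichar} when $\lambda\geq\nu$. Given an infinite $\mu<w(X)$, apply that lemma with $\lambda=\max\{\nu,\mu^+\}$. By homogeneity, no point of $X$ has a local $\pi$\nbd-base of size at most $\mu$. Now apply Theorem~\ref{THMbase}.
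\end{proof}

Finally, a tie-breaking rule extends Theorem~\ref{THMdense} to this setting and recovers \cite[Theorem 3.8]{milovich}.

\begin{theorem}
Suppose $\mu$ is an infinite cardinal, $w(X_i)\leq\mu$ for all $i\in I$, and $\mcU$ is as in Theorem~\ref{THMdense}. Then $\mcU$ has a \cardop{\mu} dense subfamily.
\end{theorem}
\begin{proof}
For each finite $F\subseteq I$, well-order the clopen sets with support $F$ in type at most $\mu$. Follow the proof of Theorem~\ref{THMdense}, but require in addition that a reduced set be the earliest of its subsets in $\mcQ$ with the same support. Given $U\in\mcU$, choose $C$ as before, and then replace it by its earliest subset in $\mcQ$ with the same support. This $C$ is reduced, so $\mcV$ is dense.

Suppose $D$ is reduced and $U\subseteq V_D$, and set $F=\supp D$. As before, $F\subseteq\supp C$, and the set $E$ constructed in Lemma~\ref{LEMinterp} is a subset of $D$ that belongs to $\mcQ$ and has support $F$. Hence, $D$ comes no later than $E$. Since $E$ is determined by $C$ and $F$, each of the finitely many possible $F$ allows fewer than $\mu$ possibilities for $D$.
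\end{proof}

\end{document}
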